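\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\operatorname{bc}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the basis constant of uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Wojtaszczyk by showing that every Schauder basis
of the disc algebra has constant at least $3/2$. We also show that there
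is a gap for all uniform algebras: the only ones having a basis with
constant less than $1+10^{-6}$ are the algebras $C(K)$.
\end{abstract}

\maketitle

\section{Introduction}

The constant of a Schauder basis is the supremum of the norms of its
partial sum projections. The basis constant $\bc(X)$ of a Banach space
$X$ is the infimum of the constants of its bases. The spaces $\ell_p$ and
$L_p$, $1\le p<\infty$, and the spaces $C(K)$ with $K$ metrizable, have
monotone bases, that is, bases with constant one. Enflo \cite{E73}
constructed a space with $\bc(X)>1$ by means of a norm designed for the
purpose.

The disc algebra $A(\bbD)$ has a basis by a theorem of Bochkarev
\cite{B74}. Wojtaszczyk studied its norm one projections and obtained the
following.

\begin{theorem}\cite[Theorem~4.6]{W79}\label{woj}
No basis of $A(\bbD)$ is monotone.
\end{theorem}

This leaves open the possibility that there are bases with constants
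arbitrarily close to one. The distinction matters for spaces of analytic
functions: peak functions provide many projections of norm $1+\eps$, to
which arguments based on exact equality of norms do not apply. The
question whether $\bc(A(\bbD))>1$ goes back to Wojtaszczyk \cite{W78}.
We know of no lower bound in the literature beyond Theorem~\ref{woj}.

We prove here that $\bc(A(\bbD))\ge 3/2$. The bound holds for any
sequence of finite rank projections tending pointwise to the identity,
and in that generality it is within nine percent of the truth: in
Section~4 we exhibit such a sequence with norms less than $1.631$. We
also prove that $\bc(A)\ge 1+10^{-6}$ for \emph{every} uniform algebra $A$
other than $C(K)$. This includes the ball algebras and all the algebras
$R(K)\ne C(K)$, and it needs no analytic structure in the spectrum. We do
not determine the exact value of $\bc(A(\bbD))$.

Both proofs start from the measures that represent the functionals
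$f\mapsto Pf(x)$, where $P$ is a projection. For the disc algebra we
localize these measures, as in Korovkin's theorem, and produce a finite
rank projection that almost commutes with the shift. This is impossible
for the reason that the shift on Hilbert space is not quasitriangular
(Halmos \cite{H68}). A related obstruction was used for $C^*$-algebras by
Junge, Ozawa and Ruan \cite{JOR03}.

For a general uniform algebra we equip the range of $P$ with the product
$P(fg)$ of Choi and Effros \cite{CE77} and show that the range is
uniformly isomorphic to $\ell_\infty^n$. The closest results of this kind
are those of Zippin \cite{Z81}, on almost contractively complemented
subspaces of $\ell_\infty$, and of Kitaev \cite{Ki24}, on approximate
$C^*$-algebras. We follow Kitaev in looking for idempotents of an almost
associative product. His method requires an involution, which we do not
have, and we find the idempotents by B\'ezout's theorem instead. That way
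of counting idempotents is classical in nonassociative algebra (cf.\
\cite{KT19}).

\section{Preliminaries}

All spaces are complex. A \emph{uniform algebra} on a compact Hausdorff
space $K$ is a closed subalgebra $A$ of $C(K)$ that contains the constants
and separates points. It is \emph{proper} if $A\ne C(K)$. We regard
$A(\bbD)$ as a uniform algebra on the circle $\bbT$.

\begin{defn}
For a Banach space $X$, let $\Lambda(X)\in[1,\infty]$ be the infimum of the
numbers $\lambda$ such that each finite dimensional subspace of $X$ lies in
the range of a finite rank projection of norm at most $\lambda$.
\end{defn}

The next observation is standard.

\begin{lem}\label{perturb}
If finite rank projections $P_n$ on $X$ tend pointwise to the identity,
then $\Lambda(X)\le\liminf\|P_n\|$. In particular $\Lambda(X)\le\bc(X)$.
\end{lem}

\begin{proof}
Let $Q$ be a projection onto a finite dimensional subspace $E$. The
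operators $U_n=I+(P_n-I)Q$ tend to $I$ in norm and agree with $P_n$ on $E$.
For large $n$, the range of the projection $U_n^{-1}P_nU_n$ therefore
contains $E$.
\end{proof}

Recall that $X$ is an $\mathcal L_\infty$-space if, for some $C$, each
finite dimensional subspace of $X$ lies in a subspace that is
$C$-isomorphic to some $\ell_\infty^n$. We will use the following theorem
of Kislyakov (see also \cite{GK01}).

\begin{theorem}\cite{K89}\label{kis}
A proper uniform algebra is not an $\mathcal L_\infty$-space.
\end{theorem}

Let $P$ be a bounded operator on a uniform algebra $A$. For each $x\in K$
we fix, by the Hahn--Banach theorem, a measure $\mu_x$ on $K$ with
\begin{equation}\label{mu}
\|\mu_x\|\le\|P\|,\qquad Pf(x)=\int f\,d\mu_x\quad(f\in A).
\end{equation}
No measurability in $x$ will be needed. The two lemmas below describe how
$\mu_x$ concentrates on the set where functions fixed by $P$ are close to
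their values at $x$.

\begin{lem}\label{local}
Let $u\in A$ with $|u|=1$ on $K$. Suppose that $\|P\|\le1+r$ and that
$P(u^k)=u^k$ for $0\le k\le m$. Then, for $x\in K$ and $0<\tau<2$,
$$|\mu_x|\big(\{|u-u(x)|>\tau\}\big)\le r+(1+r)(1-\tau^2/4)^{m/2}.$$
\end{lem}

\begin{proof}
Call this set $T$, and put $q=2^{-m}(1+\overline{u(x)}u)^m$. Then $Pq=q$,
$q(x)=\|q\|=1$, and $|q|\le(1-\tau^2/4)^{m/2}$ on $T$. Hence
$$1=\int q\,d\mu_x\le|\mu_x|(K\setminus T)+(1+r)(1-\tau^2/4)^{m/2}.$$
Since $\|\mu_x\|\le1+r$, the estimate follows.
\end{proof}

\begin{lem}\label{almost}
Let $0<\eps\le10^{-6}$ and $\delta=5\sqrt\eps$. Let $P$ be a projection on
$A$ with $P1=1$ and $\|P\|\le1+\eps$. For $h\in P(A)$ and $g\in A$ we have:
\begin{itemize}
\item[(i)] $\|P(h^2)\|\ge(1-8\eps)\|h\|^2$;
\item[(ii)] $|P(hg)(x)-h(x)Pg(x)|\le3\sqrt\eps\,\|h\|\|g\|$ if
$|h(x)|=\|h\|$;
\item[(iii)] $\|P(hg)-P(h\,Pg)\|\le\delta\|h\|\|g\|$.
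\end{itemize}
\end{lem}

\begin{proof}
Assume $\|h\|=\|g\|=1$. Put
$$v=P(hg)-h\,Pg\in A,\qquad \sigma(y)^2=\int|h-h(y)|^2\,d|\mu_y|.$$
Since $v(y)=\int(h-h(y))g\,d\mu_y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{vsig}
|v(y)|\le\sqrt{1+\eps}\,\sigma(y).
\end{equation}
Write $d\mu_y=\omega\,d|\mu_y|$ with $|\omega|=1$. As $\mu_y(K)=1$, we have
$\int|1-\omega|^2d|\mu_y|=2\|\mu_y\|-2\le2\eps$. As $Ph=h$, we have
$\int(h-h(y))\,d\mu_y=0$, and so
$$\Big|\int(h-h(y))\,d|\mu_y|\Big|
=\Big|\int(h-h(y))(1-\omega)\,d|\mu_y|\Big|\le\sqrt{2\eps}\,\sigma(y).$$
We now integrate the identity
$$|h|^2=|h(y)|^2+2\Re\big(\overline{h(y)}(h-h(y))\big)+|h-h(y)|^2$$
and obtain, for every constant $L\ge1$,
\begin{equation}\label{drift}
\int(L-|h|^2)\,d|\mu_y|\le(1+\eps)(L-|h(y)|^2)
+\sqrt{8\eps}\,\sigma(y)-\sigma(y)^2.
\end{equation}

If $|h(x)|=1$, then \eqref{drift} with $L=1$ shows that
$\sigma(x)^2\le8\eps$. This gives (ii) by \eqref{vsig}. It also gives (i),
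because $P(h^2)(x)-h(x)^2=\int(h-h(x))^2d\mu_x$.

For (iii), set
$$\rho=4-|h|^2,\qquad B=\{F\in A:\ |F|\le\rho\text{ on }K\},\qquad
t=\sqrt{18\eps/(1+\eps)}.$$
Let $F\in B$, $\theta\in\bbT$ and $y\in K$. By \eqref{vsig} and
\eqref{drift} with $L=4$,
\begin{align*}
|PF(y)+\theta tv(y)|
&\le(1+\eps)\rho(y)+\sqrt{50\eps}\,\sigma(y)-\sigma(y)^2\\
&\le(1+\eps)\rho(y)+\tfrac{25}2\eps
\le\big(1+\tfrac{31}6\eps\big)\rho(y),
\end{align*}
where we used $\rho\ge3$. Thus $PF+\theta tv\in(1+\frac{31}6\eps)B$. Fix
$x\in K$ and let $M=\sup_{F\in B}|PF(x)|$, so that $M\le4(1+\eps)$. Applying
$P$ again, and using $P^2=P$, we get
$$|PF(x)+\theta tPv(x)|\le\big(1+\tfrac{31}6\eps\big)M.$$
The supremum of the left side over $F$ and $\theta$ is $M+t|Pv(x)|$. Hence
$|Pv(x)|\le\frac{31}6\eps M/t\le5\sqrt\eps$, which is (iii).
\end{proof}

Finally, we need peak polynomials that are almost real.

\begin{lem}\label{peak}
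For each $\eta>0$ there is a polynomial $w$ with real coefficients such
that $w(1)=1$ and
$$\dist(w(z),[0,1])\le\eta,\qquad|(1-z)w(z)|\le\eta\qquad(z\in\bbT).$$
\end{lem}

\begin{proof}
Let $g$ map $\bbD$ conformally onto a thin ellipse with major axis $[0,1]$,
with $g(0)=1/2$ and $g'(0)>0$. Then $g\in A(\bbD)$ has real coefficients,
$g(1)=1$ and $g(-1)=0$. Put $g_a(z)=g((z-a)/(1-az))$ for $0<a<1$. As
$a\to1$, the functions $g_a$ tend to $0$ uniformly on compact subsets of
$\bbT\setminus\{1\}$. Take $a$ close to $1$, take a Fej\'er mean $q$ of
$g_a$ of high order, and let $w=q/q(1)$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
{\rm(a)} $\Lambda(A(\bbD))\ge3/2$.

{\rm(b)} $\Lambda(A)\ge1+10^{-6}$ for every proper uniform algebra $A$.
\end{theorem}

\begin{cor}\label{bases}
Every basis of the disc algebra has constant at least $3/2$. For a
separable uniform algebra $A$ on $K$, the following are equivalent:
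\begin{itemize}
\item[(i)] $A$ has a monotone basis;
\item[(ii)] $A$ has a basis with constant less than $1+10^{-6}$;
\item[(iii)] $A=C(K)$.
\end{itemize}
\end{cor}

The corollary follows from the theorem and Lemma~\ref{perturb}, together
with the existence of a monotone basis in $C(K)$ for metrizable $K$ (see
\cite{S82}). Part (b) of the theorem rests on the following description of
ranges, in which the constants do not depend on the algebra or the rank.

\begin{prop}\label{range}
Let $P$ be a projection of finite rank $n$ on a uniform algebra $A$, with
$P1=1$ and $\|P\|\le1+10^{-6}$. There are points $x_1,\dots,x_n\in K$ such
that
$$\|f\|\le3\max_{1\le i\le n}|f(x_i)|\qquad(f\in P(A)).$$
In particular $P(A)$ is $3$-isomorphic to $\ell_\infty^n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
\leavevmode

\medskip\noindent
(a) The disc algebra.

Suppose that $\Lambda(A(\bbD))<1+r$ for some $r<1/2$. Let $0<\eta<1$ be
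small; how small will depend only on $r$. Below, $O(\eta)$ denotes a
quantity bounded by an absolute constant times $\eta$.

Take $w=\sum_{k=0}^dw_kz^k$ from Lemma~\ref{peak}. Choose $0<\tau<2$ such
that $|w(z)-w(z')|\le\eta$ whenever $z,z'\in\bbT$ and $|z-z'|\le\tau$. Then
choose $m\ge3d$ with $\frac32(1-\tau^2/4)^{m/2}\le\eta$. By assumption there
is a finite rank projection $P$ with $\|P\|\le1+r$ that fixes all
polynomials of degree at most $m$. Lemma~\ref{local} gives
\begin{equation}\label{far}
|\mu_\zeta|\big(\{z:\ |z-\zeta|>\tau\}\big)\le r+\eta\qquad(\zeta\in\bbT).
\end{equation}

We first cut $P$ down to its part near the diagonal. Define
$N_0:A(\bbD)\to C(\bbT)$ by
$$N_0f(\zeta)=\int w(z\bar\zeta)f(z)\,d\mu_\zeta(z)
=\sum_{k=0}^dw_k\bar\zeta^kP(z^kf)(\zeta).$$
The values of $N_0$ need not be analytic, so we modify it. Let $V$ be the
de la Vall\'ee Poussin operator of order $d$. Thus $\|V\|\le3$, $V1=1$, the
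degree of $Vf$ is at most $2d$, and $f-Vf\in z^dA(\bbD)$. Put
$$Nf=Vf+\sum_{k=0}^dw_kz^kP\big(z^{-k}(f-Vf)\big).$$
This is a finite rank operator on $A(\bbD)$ with $N1=1$. Since $m\ge3d$ and
$\sum w_k=1$, we have $N_0Vf=Vf$, and therefore
$$Nf(\zeta)-N_0f(\zeta)
=\int\big(w(\bar z\zeta)-w(z\bar\zeta)\big)(f-Vf)(z)\,d\mu_\zeta(z).$$
The two values of $w$ in this integral are complex conjugate and almost
real. Hence
\begin{equation}\label{NN0}
\|N-N_0\|\le12\eta.
\end{equation}
In particular, $\|N_0\|$ and $\|N\|$ are bounded by absolute constants.

Let $S$ be multiplication by $z$. We have
$$N_0(zf)(\zeta)-\zeta N_0f(\zeta)
=\int(z-\zeta)w(z\bar\zeta)f(z)\,d\mu_\zeta(z),$$
so Lemma~\ref{peak} and \eqref{NN0} give
\begin{equation}\label{comm}
\|NS-SN\|=O(\eta).
\end{equation}

The main estimate is
\begin{equation}\label{defect}
\|N^2-N\|\le r^2+O(\eta).
\end{equation}
To prove it, fix $\zeta\in\bbT$ and $f\in A(\bbD)$ with $\|f\|\le1$, and let
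$f_\zeta(z)=w(z\bar\zeta)f(z)$. Since $P^2=P$,
$$N_0f(\zeta)=Pf_\zeta(\zeta)=\int Pf_\zeta(y)\,d\mu_\zeta(y).$$
On the other hand, two applications of \eqref{NN0} give
$$N^2f(\zeta)=\int w(y\bar\zeta)N_0f(y)\,d\mu_\zeta(y)+O(\eta).$$
Consequently
\begin{equation}\label{G}
N^2f(\zeta)-Nf(\zeta)=\int G\,d\mu_\zeta+O(\eta),
\end{equation}
where $G$ is the continuous function
\begin{gather*}
G(y)=w(y\bar\zeta)N_0f(y)-Pf_\zeta(y)=\int\Delta(y,z)f(z)\,d\mu_y(z),\\
\Delta(y,z)=w(y\bar\zeta)w(z\bar y)-w(z\bar\zeta).
\end{gather*}
The values of $w$ are within $\eta$ of $[0,1]$, so $|\Delta|\le1+4\eta$
everywhere. If $|y-\zeta|\le\tau$ or $|z-y|\le\tau$, then one factor of the
product is within $\eta$ of $1$ and the other is within $\eta$ of
$w(z\bar\zeta)$, so $|\Delta(y,z)|\le3\eta$. It follows that $G(y)=O(\eta)$
when $|y-\zeta|\le\tau$. By \eqref{far} for $\mu_y$, it also follows that
$|G(y)|\le r+O(\eta)$ for all $y$. Using \eqref{far} for $\mu_\zeta$ in
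\eqref{G}, we obtain \eqref{defect}.

Put $T=4(N-N^2)$. Since $r<1/2$, for small $\eta$ we have
$\|T\|\le(1+4r^2)/2<1$. Write $(1-t)^{-1/2}=\sum_{j\ge0}c_jt^j$ and define
$$E=\frac12\Big(I+(2N-I)\sum_{j\ge0}c_jT^j\Big).$$
As $(2N-I)^2=I-T$, the operator $E$ is a projection. It is a norm limit of
polynomials in $N$ without constant term, so its range $Z$ lies in the range
of $N$ and is finite dimensional. From $N1=1$ we get $1\in Z$. Finally,
$\|T^jS-ST^j\|\le j\|T\|^{j-1}\|TS-ST\|$, so \eqref{comm} gives
$$\kappa:=\|ES-SE\|\le C(r)\eta.$$
We take $\eta$ so small that $\kappa<1/2$.

For $f\in Z$ we now have $\|ESf-zf\|\le\kappa\|f\|$, while $\|zf\|=\|f\|$.
Thus $ES:Z\to Z$ is injective, hence surjective. Choose $f\in Z$ with
$ESf=1$. Then $\|1-zf\|\le\kappa\|f\|$, which implies
$\|f\|\le(1-\kappa)^{-1}$. Evaluating $1-zf$ at the origin, we find
$$1\le\|1-zf\|\le\frac\kappa{1-\kappa}<1,$$
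a contradiction.

\medskip\noindent
(b) General uniform algebras.

Suppose that $\Lambda(A)<1+10^{-6}$. Each finite dimensional subspace of
$A$ then lies, together with the constants, in the range of a finite rank
projection of norm at most $1+10^{-6}$. By Proposition~\ref{range}, proved
next, $A$ is an $\mathcal L_\infty$-space. By Theorem~\ref{kis}, $A=C(K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{range}]
Let $\eps=10^{-6}$ and $\delta=5\sqrt\eps=1/200$. On $Y=P(A)$ consider the
product $f\circ g=P(fg)$. It is bilinear and commutative, it has unit $1$,
and $\|f\circ g\|\le(1+\eps)\|f\|\|g\|$. By parts (i) and (iii) of
Lemma~\ref{almost},
\begin{gather}
\|f\circ f\|\ge(1-8\eps)\|f\|^2,\label{square}\\
\|(f\circ g)\circ h-f\circ(g\circ h)\|\le2\delta\|f\|\|g\|\|h\|.\label{assoc}
\end{gather}
Let $\mathcal I=\{e\in Y:\ e\circ e=e\}$. If $e\in\mathcal I$, then
$1-e\in\mathcal I$, and if moreover $e\ne0$, then
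\begin{equation}\label{size}
(1+\eps)^{-1}\le\|e\|\le(1-8\eps)^{-1}<1.0001.
\end{equation}

We begin by showing that approximate idempotents are close to exact ones.
Let $a\in Y$, put $b=a\circ a-a$, and assume $\|b\|\le1/30$. Let $s=2a-1$,
and let $J:Y\to Y$ be given by $Jv=s\circ v$. Since $s\circ s=1+4b$,
\eqref{square} gives $\|s\|^2\le1.134$, and so $\|J\|\le1.07$. By
\eqref{assoc},
$$\|J^2-I\|\le2\delta\|s\|^2+4(1+\eps)\|b\|\le0.15.$$
Hence $J$ is invertible and $\|J^{-1}\|\le1.07/0.85\le4/3$. Now $a+v$
belongs to $\mathcal I$ exactly when
\begin{equation}\label{newton}
v=-J^{-1}(b+v\circ v).
\end{equation}
The right side is a strict contraction of the closed ball of radius
$\frac32\|b\|$ about $0$ into itself. Therefore
\begin{equation}\label{round}
\dist(a,\mathcal I)\le\tfrac32\|a\circ a-a\|
\qquad\text{if }\|a\circ a-a\|\le1/30.
\end{equation}
When $a\in\mathcal I$, a nonzero solution of \eqref{newton} satisfies
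$\|v\|\le\frac43(1+\eps)\|v\|^2$. Thus
\begin{equation}\label{sep}
\|e-f\|>1/2\qquad\text{for distinct }e,f\in\mathcal I.
\end{equation}

Next we count the idempotents. The equation $f\circ f=tf$ defines the
intersection of $n$ quadrics in the $n$-dimensional complex projective
space $\mathbb P(Y\oplus\bbC)$. By \eqref{square} it has no solution with
$t=0$, so the intersection is $\mathcal I$. At each $a\in\mathcal I$, the
derivative of $f\mapsto f\circ f-f$ is the invertible operator $J$ above.
All solutions are therefore isolated and of multiplicity one, and
B\'ezout's theorem gives
\begin{equation}\label{count}
\#\mathcal I=2^n.
\end{equation}

We now show that $\mathcal I$ is a Boolean algebra. Let $e,f\in\mathcal I$
and $a=e\circ f$. By \eqref{assoc} and \eqref{size}, consecutive terms of
the list
$$a\circ a,\qquad e\circ(f\circ a),\qquad e\circ a,\qquad a$$
differ in norm by at most $2.002\,\delta$. Thus
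$\|a\circ a-a\|\le6.01\,\delta<1/30$. By \eqref{round} and \eqref{sep},
there is a unique $e\wedge f\in\mathcal I$ with
\begin{equation}\label{wedge}
\|e\wedge f-e\circ f\|\le10\delta.
\end{equation}
The operation $\wedge$ is commutative, and $e\wedge e=e$, $e\wedge0=0$. By
\eqref{assoc} and \eqref{wedge}, the idempotents $(e\wedge f)\wedge g$ and
$e\wedge(f\wedge g)$ are at distance at most $43\delta<1/2$, so they are
equal. Also $\|e\wedge f+e\wedge(1-f)-e\|\le20\delta$, so by \eqref{sep}
\begin{equation}\label{compl}
e\wedge f=e\quad\Longleftrightarrow\quad e\wedge(1-f)=0.
\end{equation}

Order $\mathcal I$ by writing $e\preceq f$ when $e\wedge f=e$. Let
$a_1,\dots,a_k$ be the minimal nonzero elements, and put
$\Sigma(e)=\{i:\ a_i\preceq e\}$. By minimality, $a_i\wedge e$ is $a_i$ if
$i\in\Sigma(e)$ and is $0$ otherwise. Using \eqref{compl}, we get
$$\Sigma(a_i)=\{i\},\qquad\Sigma(e\wedge f)=\Sigma(e)\cap\Sigma(f),\qquad
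\Sigma(1-e)=\Sigma(e)^c.$$
Hence every subset of $\{1,\dots,k\}$ has the form $\Sigma(e)$. If
$\Sigma(e)=\Sigma(f)$, then no $a_i$ lies below $e\wedge(1-f)$. Since
$\mathcal I$ is finite, this element is $0$, so $e\preceq f$, and by
symmetry $e=f$. Thus $\Sigma$ is a bijection onto the subsets of
$\{1,\dots,k\}$, and \eqref{count} shows that $k=n$.

Choose $x_i\in K$ with $|a_i(x_i)|=\|a_i\|$, and define
$\chi:Y\to\ell_\infty^n$ by $\chi f=(f(x_i))_{i=1}^n$. For $e\in\mathcal I$,
Lemma~\ref{almost}(ii) and \eqref{wedge} give
\begin{align*}
|(a_i\circ e)(x_i)-a_i(x_i)e(x_i)|&\le3\sqrt\eps\,\|a_i\|\|e\|,\\
|(a_i\circ e)(x_i)-a_i(x_i)\mathbf1_{\Sigma(e)}(i)|&\le10\delta.
\end{align*}
In view of \eqref{size}, $\|\chi e-\mathbf1_{\Sigma(e)}\|\le11\delta$. The
element $s=2e-1$ satisfies $s\circ s=1$, so $\|s\|\le1.01$ by
\eqref{square}. Consequently each vector of signs is within $22\delta=0.11$
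of $\chi s$ for some $s\in Y$ with $\|s\|\le1.01$.

The real and imaginary parts of a vector $\xi$ in the unit ball of
$\ell_\infty^n$ are convex combinations of vectors of signs. So there is
$f\in Y$ with $\|f\|\le2.02$ and $\|\chi f-\xi\|\le0.22$. By iteration,
$\xi=\chi f$ for some $f$ with $\|f\|\le2.02/0.78<3$. Since $\dim Y=n$, the
surjection $\chi$ is a bijection, and $\|\chi^{-1}\|\le3$.
\end{proof}

\section{Comments}

The constant in Theorem~\ref{main}(a) cannot be improved by much. To see
this we use the folding construction of Coifman and Meyer \cite{CM91} on the
frequency side. Write $\Si(t)=\int_0^t\frac{\sin x}x\,dx$.

\begin{prop}
$\displaystyle\Lambda(A(\bbD))\le\frac{2\Si(\pi)+\Si(2\pi)}\pi<1.631$.
\end{prop}

\begin{proof}
For $m\ge1$, put $t_k=\pi k/(2m)$ and
$$P_mf=\sum_{k=0}^m\big(\cos^2t_k\,\hat f(k)
+\cos t_k\sin t_k\,\hat f(m-k)\big)z^k.$$
Since $t_{m-k}=\pi/2-t_k$, the operator $P_m$ acts as a rank one projection
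on the span of $z^k$ and $z^{m-k}$, for each $0\le k\le m$. It annihilates
the higher powers of $z$, so it is a projection. Moreover $P_mf\to f$ for
every polynomial $f$.

Let $\alpha(\xi)=\cos^2(\pi\xi/2)$ and $\beta(\xi)=\cos(\pi\xi/2)$ on
$[-1,1]$, both extended by zero. The first part of $P_m$ is the Fourier
multiplier $\alpha(k/m)$. The second is the multiplier
$\frac12\beta(2k/m-1)$, followed by the isometry $g(z)\mapsto z^mg(\bar z)$
of $C(\bbT)$. Hence $\|P_m\|\le\|\check\alpha\|_1+\frac12\|\check\beta\|_1$.
With $s(x)=\sin x/x$, the inverse Fourier transforms are given by
\begin{align*}
2\pi\check\alpha(x)&=s(x)+\tfrac12s(x-\pi)+\tfrac12s(x+\pi),\\
2\pi\check\beta(x)&=s(x-\pi/2)+s(x+\pi/2).
\end{align*}
They are even, and they are positive on $[0,\pi]$ and $[0,\pi/2]$
respectively. To the right of these intervals,
\begin{align*}
2\pi|\check\alpha(x)|&=\tfrac12|s(x-\pi)|+\tfrac12|s(x+\pi)|-|s(x)|,\\
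2\pi|\check\beta(x)|&=|s(x-\pi/2)|-|s(x+\pi/2)|.
\end{align*}
The integrals telescope, and we find
$\|\check\alpha\|_1=(\Si(\pi)+\Si(2\pi))/\pi$ and
$\|\check\beta\|_1=2\Si(\pi)/\pi$. The $P_m$ are thus uniformly bounded and
tend pointwise to the identity, and Lemma~\ref{perturb} applies.
\end{proof}

The constant in Theorem~\ref{main}(b) has not been optimized. A much better
one is available when the algebra contains a nontrivial inner function, as
the polydisc algebras do.

\begin{prop}
Suppose that a uniform algebra $A$ on $K$ contains a noninvertible element
$u$ with $|u|=1$ on $K$. Then $\Lambda(A)\ge5/4$.
\end{prop}

\begin{proof}
Let $\Lambda(A)<1+r$ and $0<\eta<1$. Take a finite rank projection $P$ with
$\|P\|\le1+r$ that fixes $1,u,\dots,u^m$. For large $m$, Lemma~\ref{local}
with $\tau=\eta$ gives
$$\|P(uf)-uPf\|\le\kappa\|f\|\quad(f\in A),\qquad
\kappa=2(r+\eta)+(1+r)\eta.$$
Let $Y=P(A)$. Since $1\notin uA$, the space $\bbC1+uY$ has larger dimension
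than $Y$. It therefore contains some $h=c+uf\ne0$, with $f\in Y$, such that
$Ph=0$. Then $h=uf-P(uf)$, so $\|h\|\le\kappa\|f\|$. Some character of $A$
vanishes at $u$, whence $|c|\le\|h\|$ and $\|f\|=\|h-c\|\le2\|h\|$. Thus
$\kappa\ge1/2$. Letting $\eta\to0$, we get $r\ge1/4$.
\end{proof}

The hypothesis $P1=1$ cannot be removed from Proposition~\ref{range}. In
the algebra of the unit ball of $\bbC^n$, the linear forms are isometric to
$\ell_2^n$, and they are the range of the norm one projection
$$Pf(z)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}z)e^{-i\theta}\,d\theta.$$

The exact values of $\Lambda(A(\bbD))$ and $\bc(A(\bbD))$ remain unknown.
The projections $P_m$ above are not the partial sum projections of a basis,
so they give no upper bound for the latter. It would also be interesting to
find the infimum of $\Lambda(A)$ over all proper uniform algebras; by the
results above it lies between $1+10^{-6}$ and $1.631$.

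\end{document}
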